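\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\bigskip}

\title{Rational functions with poles on hyperplanes:\\
a short proof of the Brion-Vergne decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\phi$ be a Laurent polynomial in one variable. Its principal part
can be found without looking at its pole. For $y\neq 0$, expand
$\phi(y+t)$ near $t=\infty$. The negative powers in $\phi$ contribute
nothing to the coefficient of $t^0$, so this coefficient is the
polynomial part of $\phi$, evaluated at $y$. Subtracting it from
$\phi(y)$ leaves the principal part.

Now let $R_\Delta$ be the ring of rational functions of several
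variables whose denominators are products of linear forms from a finite
set $\Delta$. Brion and Vergne (\cite{BV}, Theorem 1) proved that
$$
R_\Delta=G_\Delta\oplus NG_\Delta,
$$
where $G_\Delta$ is free over the ring of differential operators with
constant coefficients, and $NG_\Delta$ is the torsion submodule. They
also identified the generators of $G_\Delta$, and showed that $G_\Delta$
consists of the functions which vanish at infinity. Their construction
of the Jeffrey-Kirwan residue rests on this theorem.

We give a short proof of the whole theorem by performing the above
subtraction along finitely many directions, one after the other. For a
direction $z$, let $(C_z\phi)(y)$ be the constant term of $\phi(y+tz)$
at $t=\infty$. The operator $1-C_z$ fixes the functions which vanish at
infinity, it kills the fractions whose denominator is constant along $z$,
and it creates no new pole. Hence a suitable product
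$$
\Pi=(1-C_{z_m})\cdots(1-C_{z_1})
$$
fixes the functions which vanish at infinity and kills $NG_\Delta$. The
rest of the theorem then follows from Euler's identity and the Leibniz
rule. This is carried out in section 2, which quotes no outside result.
In section 3, we observe that $\Pi$ is the projection onto $G_\Delta$,
and that it amounts to $m$ Euclidean divisions.

Let us compare this with earlier work. The proof in \cite{BV} has four
steps: a reduction to linearly independent denominators; a filtration of
$R_\Delta/NG_\Delta$ with simple quotients over the Weyl algebra; an
induction on $\Delta$ by means of residues; and a minimal counterexample
argument, for which one first shows that vanishing at infinity is
preserved by differentiation. De Concini and Procesi \cite{DP} describe
$R_\Delta/NG_\Delta$ as a direct sum of simple modules indexed by bases
without broken circuits, and use residues to show that the generators
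are independent. Guo, Paycha and Zhang \cite{GPZ} recover the direct sum
decomposition, over subfields of ${\mathbb R}$, from a theory of Laurent
expansions based on a scalar product and on subdivisions of cones. In
the present proof, the operator $\Pi$ replaces the last two steps of
\cite{BV}, and an induction on the degree of the denominator replaces
the first. No residues, simple modules, broken circuits or cones are
needed.

Several ideas are borrowed. Treating one non-generating set of
denominators at a time, by means of a vector $z$ orthogonal to it, comes
from Lemma 5 of \cite{BV}. The operator used there is a high power of
the derivative along $z$; the gain here is that $1-C_z$ leaves the
function under study unchanged. The coefficient of $t^{-1}$ in the
expansion which defines $C_z$ is the residue along a hyperplane of
\cite{BV}, section 3. Ordered products of projections are used in a
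similar spirit by De Concini, Procesi and Vergne \cite{DPV}, for a space
of functions on a lattice. Finally, the Euler identity in Lemma
\ref{span} and the commutator in Lemma \ref{indep} are the standard
tools for modules over the Weyl algebra supported at a point
(Kashiwara's theorem, see \cite{C}). That $R_\Delta/NG_\Delta$ is such a
module is the point of view of \cite{BV}, Lemma 3, and of \cite{DP}.

\section{Constant terms at infinity: the decomposition theorem}

We use the notation of \cite{BV}. Thus $k$ is a field of characteristic
zero, $V$ is a $k$-vector space of finite dimension $r\geq 1$, and
$\Delta$ is a finite set of nonzero vectors spanning $V$. Elements of
$S(V)$ are polynomial functions on $V^*$, and elements of $S(V^*)$ act
on rational functions as differential operators with constant
coefficients. We write $\partial(z)$ for the derivative along
$z\in V^*$. We fix a basis $x_1,\ldots,x_r$ of $V$, with corresponding
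partial derivatives $\partial_1,\ldots,\partial_r$.

For $\kappa\subset\Delta$, let $R_\kappa$ be the ring obtained from
$S(V)$ by inverting the elements of $\kappa$. Call $\kappa$
{\bf generating} if it spans $V$. Define three subspaces of $R_\Delta$:
\begin{itemize}
\item $S_\Delta$ is spanned by the
$\phi_\sigma=\prod_{\alpha\in\sigma}\alpha^{-1}$, where
$\sigma\subset\Delta$ is a basis of $V$;
\item $G_\Delta$ is spanned by the
$\prod_{\alpha\in\kappa}\alpha^{-n_\alpha}$, where $\kappa$ is
generating and all $n_\alpha\geq 1$;
\item $NG_\Delta$ is the sum of the $R_\kappa$, where $\kappa$ is not
generating.
\end{itemize}
Both $G_\Delta$ and $NG_\Delta$ are stable under differentiation, and
$NG_\Delta$ is also stable under multiplication by polynomials.

A point $y\in V^*$ is {\bf regular} if $\alpha(y)\neq 0$ for all
$\alpha\in\Delta$. Since $k$ is infinite, we may identify elements of
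$R_\Delta$ with the functions they define on the set of regular points.
We say that $\phi\in R_\Delta$ {\bf vanishes at infinity} if
$\phi(y+tz)\in k(t)$ is zero at $t=\infty$ whenever $y$ is regular and
$z\in V^*$ is nonzero. Let $Z_\Delta$ be the space of these functions.
If $\kappa$ is generating and $z\neq 0$, then $\alpha(y+tz)$ has degree
one in $t$ for at least one $\alpha\in\kappa$. So we have
\begin{equation}\label{chain}
S(V^*)S_\Delta\subset G_\Delta\subset Z_\Delta.
\end{equation}

\begin{theorem}[Brion-Vergne]\label{main}
The $S(V^*)$-module $R_\Delta$ is the direct sum of $G_\Delta$ and
$NG_\Delta$. The natural map $S(V^*)\otimes_k S_\Delta\to G_\Delta$ is
an isomorphism, and $NG_\Delta$ is the torsion submodule of $R_\Delta$.
Moreover, $G_\Delta=Z_\Delta$.
\end{theorem}

The proof takes four lemmas. Let $z\in V^*$ be nonzero. For
$\phi\in R_\Delta$ and $y$ regular, expand $\phi(y+tz)$ as a Laurent
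series in $t^{-1}$, and set
$$
(C_z\phi)(y):=\hbox{ the coefficient of $t^0$ in }\phi(y+tz).
$$
This is linear in $\phi$, and it is zero for $\phi\in Z_\Delta$.

\begin{lemma}\label{ct}
For any $\kappa\subset\Delta$, the operator $C_z$ maps $R_\kappa$ to
itself. If $\alpha(z)=0$ for all $\alpha\in\kappa$, then $C_z$ is the
identity on $R_\kappa$.
\end{lemma}
\begin{proof}
Let $\phi=\psi/(\alpha_1\cdots\alpha_n)$ with $\psi\in S(V)$ and all
$\alpha_j\in\kappa$. The numerator $\psi(y+tz)$ is a polynomial in $y$
and $t$. For $\alpha\in\kappa$, we have
$$
\frac{1}{\alpha(y+tz)}=\frac{1}{\alpha(y)}\quad\hbox{if }\alpha(z)=0,
\qquad
\frac{1}{\alpha(y+tz)}=\sum_{p\geq 0}
\frac{(-\alpha(y))^p}{\alpha(z)^{p+1}}\,t^{-p-1}\quad\hbox{otherwise}.
$$
Thus each factor of $\phi(y+tz)$ is a Laurent series in $t^{-1}$ whose
coefficients, as functions of $y$, lie in the ring $R_\kappa$. The same
then holds for their product. If $z$ is orthogonal to $\kappa$, then
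$\phi(y+tz)$ is a polynomial in $t$, and its constant term is $\phi(y)$.
\end{proof}

\begin{lemma}\label{inter}
We have $Z_\Delta\cap NG_\Delta=0$.
\end{lemma}
\begin{proof}
Choose nonzero $z_1,\ldots,z_m\in V^*$ such that each non-generating
subset of $\Delta$ is orthogonal to some $z_j$, and set
\begin{equation}\label{pi}
\Pi:=(1-C_{z_m})\cdots(1-C_{z_1}).
\end{equation}
Every factor is the identity on $Z_\Delta$, hence so is $\Pi$. If
$\kappa$ is orthogonal to $z_j$, then by Lemma \ref{ct} the operators
$1-C_{z_1},\ldots,1-C_{z_{j-1}}$ preserve $R_\kappa$, and $1-C_{z_j}$
kills it. Hence $\Pi$ is zero on $NG_\Delta$.
\end{proof}

\begin{lemma}\label{span}
We have $R_\Delta=S(V^*)S_\Delta+NG_\Delta$.
\end{lemma}
\begin{proof}
Call $M$ the right-hand side. Let $\phi=1/(\alpha_1\cdots\alpha_n)$,
where the $\alpha_j\in\Delta$ need not be distinct. We show by induction
on $n$ that $\psi\phi\in M$ for all $\psi\in S(V)$. If the $\alpha_j$ do
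not span $V$ (for instance if $n=0$), then $\psi\phi\in NG_\Delta$.

Assume that they span $V$. Then $x_i$ is a linear combination of the
$\alpha_j$, so that $x_i\psi\phi$ is a sum of fractions with $n-1$
factors in the denominator. By induction, $x_i\psi\phi\in M$ for all $i$
and $\psi$. It remains to see that $\phi\in M$. If $n=r$, then
$\phi\in S_\Delta$. If $n>r$, this follows from Euler's identity
$$
(r-n)\phi=\sum_{i=1}^r\partial_i(x_i\phi),
$$
since $M$ contains the $x_i\phi$ and is stable under differentiation.
\end{proof}

\begin{lemma}\label{indep}
Let $\phi_1,\ldots,\phi_d$ be a basis of $S_\Delta$ over $k$, and let
$P_1,\ldots,P_d\in k[\xi_1,\ldots,\xi_r]$. If
$\sum_j P_j(\partial)\phi_j\in NG_\Delta$, then all $P_j$ are zero.
\end{lemma}
\begin{proof}
Expanding $x_i$ in a basis $\sigma\subset\Delta$ shows that
$x_i\phi_\sigma\in NG_\Delta$. So $x_i\phi_j\in NG_\Delta$ for all $i$
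and $j$. By the Leibniz rule,
$$
\sum_j\frac{\partial P_j}{\partial\xi_i}(\partial)\,\phi_j
=\sum_j P_j(\partial)(x_i\phi_j)-x_i\sum_j P_j(\partial)\phi_j
\in NG_\Delta.
$$
Thus the hypothesis on the family $(P_j)$ is preserved by each
$\partial/\partial\xi_i$. If the family were nonzero, repeated
differentiation would give a nonzero family of constants $(c_j)$ with
$\sum_j c_j\phi_j\in NG_\Delta$. But $S_\Delta\cap NG_\Delta=0$, by
(\ref{chain}) and Lemma \ref{inter}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\phi\in Z_\Delta$. By Lemma \ref{span}, we have $\phi=\phi'+\phi''$
with $\phi'\in S(V^*)S_\Delta$ and $\phi''\in NG_\Delta$. Then
$\phi''\in Z_\Delta$ by (\ref{chain}), and so $\phi''=0$ by Lemma
\ref{inter}. Therefore the three spaces in (\ref{chain}) coincide.
Lemmas \ref{inter} and \ref{span} now give
$R_\Delta=G_\Delta\oplus NG_\Delta$. The map
$S(V^*)\otimes_k S_\Delta\to G_\Delta$ is onto, and it is injective by
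Lemma \ref{indep}.

If $\kappa$ is not generating, take $z\neq 0$ orthogonal to $\kappa$.
Then $\partial(z)$ acts only on the numerators of elements of
$R_\kappa$, so each of these elements is killed by a power of
$\partial(z)$. Hence $NG_\Delta$ lies in the torsion submodule. The two
are equal because $R_\Delta/NG_\Delta\simeq G_\Delta$ is free.
\hfill$\square$
\bigskip

\noindent
{\bf Remark.} The equalities $R_\Delta=G_\Delta\oplus NG_\Delta$ and
$G_\Delta=Z_\Delta$ hold over any infinite field. Indeed, Lemmas
\ref{ct} and \ref{inter} do not involve the characteristic, and the
proof of Lemma \ref{span} with $M=G_\Delta+NG_\Delta$ does not need
Euler's identity.

\section{A formula for the principal part}

As in \cite{BV}, let $Princ_\Delta:R_\Delta\to G_\Delta$ be the
projection with kernel $NG_\Delta$. The Jeffrey-Kirwan residue of $\phi$
is the component of degree $-r$ of $Princ_\Delta(\phi)$. A {\bf wall} is
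a hyperplane of $V$ spanned by elements of $\Delta$.

\begin{proposition}\label{formula}
Let $z_1,\ldots,z_m\in V^*$ be equations of the walls, in any order.

1) We have $Princ_\Delta=(1-C_{z_m})\cdots(1-C_{z_1})$. In particular,
$\phi\in G_\Delta$ if and only if $C_{z_j}\phi=0$ for $1\leq j\leq m$.

2) Let $Q$ be a product of elements of $\Delta$, with repetitions
allowed, and let $\psi\in S(V)$. Then $Princ_\Delta(\psi/Q)=\rho/Q$,
where the polynomial $\rho$ is obtained from $\psi$ by $m$ successive
Euclidean divisions in one variable.
\end{proposition}
\begin{proof}
1) As $\Delta$ spans $V$, every non-generating subset lies in a wall. So
these $z_j$ may be used in (\ref{pi}), and $\Pi$ is the identity on
$G_\Delta$ and zero on $NG_\Delta$. The second assertion follows, since
each $C_{z_j}$ kills $G_\Delta$.

2) Let $z$ be one of the $z_j$, and choose the coordinates so that
$\partial(z)=\partial_1$. Write $Q=Q_0Q_1$, where $Q_0$ is the product
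of the factors orthogonal to $z$. As a polynomial in $x_1$, the leading
coefficient of $Q_1$ is a nonzero scalar. So we can write
$\psi=qQ_1+\psi'$ in $S(V)$, with $\deg_{x_1}\psi'<\deg_{x_1}Q_1$. Then
$$
\frac{\psi}{Q}=\frac{q}{Q_0}+\frac{\psi'}{Q}.
$$
The operator $C_z$ fixes the first term by Lemma \ref{ct}, and kills the
second for reasons of degree. Thus $1-C_z$ replaces $\psi$ by the
remainder $\psi'$, and we conclude by 1).
\end{proof}

\noindent
{\bf Example.} Let $r=2$ and $\Delta=\{x_1,x_2,x_1+x_2\}$. In the dual
basis, take $z_1=(1,0)$, $z_2=(1,-1)$ and $z_3=(0,1)$. For
$$
\phi=\frac{x_1^2}{x_2^2(x_1+x_2)^2},
$$
we find $C_{z_1}\phi=1/x_2^2$. Subtracting it leaves
$$
-\frac{2x_1+x_2}{x_2(x_1+x_2)^2},
$$
whose constant term along $z_2$ is $1/(x_1+x_2)^2$. After this second
subtraction, the constant term along $z_3$ is zero, and we obtain
$$
Princ_\Delta(\phi)=-\frac{2}{x_2(x_1+x_2)}.
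$$

\noindent
{\bf Remark.} The product in Proposition \ref{formula} does not depend
on the order of its factors, although these need not commute. In the
example, $1-C_{z_1}$ sends both $x_1^2/(x_1+x_2)$ and $x_2^2/(x_1+x_2)$
to the second of these fractions, while $1-C_{z_3}$ sends both to the
first.

\end{document}
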